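# Stratification for lattices over finite group schemes, by symmetry of vanishing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthel, Benson, Iyengar, Krause and Pevtsova proved that the category $\operatorname{Rep}(G,R)$ of a finite flat group scheme $G$ over a noetherian ring $R$ is stratified and costratified by $H^*(G,R)$. We give a short proof from the same two basic inputs: finite generation of cohomology and the case of a field. We show that stratification follows once the vanishing of internal Hom is symmetric at each prime, and that this symmetry descends from the residue fields of $R$. The base change theorem for the spectrum of cohomology, a central step of the original proof, is not needed.

## 1. Introduction

Let $G$ be a finite flat group scheme over a commutative noetherian ring $R$, with group algebra $RG$. A *lattice* is an $RG$-module that is finitely generated and projective over $R$. Let $\operatorname{rep}(G,R)$ be the bounded derived category of lattices, and let $\operatorname{Rep}(G,R)$ be its ind-completion, formed in symmetric monoidal stable $\infty$-categories. Throughout, $\operatorname{Spec}$ denotes the set of homogeneous primes.

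**Theorem 1** ([BBIKP]). *The tensor triangulated category $\operatorname{Rep}(G,R)$ is stratified and costratified by the canonical action of $H^*(G,R)$, and its support is all of $\operatorname{Spec}H^*(G,R)$.*

Thus its localising ideals and its colocalising ideals each correspond bijectively to the subsets of $\operatorname{Spec}H^*(G,R)$; see [BIK2, §7] and [BIK3, §9].

### Inputs

As in [BBIKP], the task is to pass from fields to rings, starting from two earlier theorems.

* **Finite generation** (van der Kallen [vdK, Theorem 2 and Corollary 1]). The ring $H^*(G,R)$ is noetherian, and $H^*(G,M)$ is a finitely generated module over it for every finitely generated $RG$-module $M$.
* **The field case** (Benson–Iyengar–Krause–Pevtsova [BIKP1, BIKP2]). The stable module category of a finite group scheme over a field of positive characteristic is stratified and costratified by its cohomology ring.

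Otherwise we use only standard homological algebra and the general formalism recalled in §2. No result of [BBIKP] is used.

### Previous proofs

The proof in [BBIKP] has four steps.

1. Membership in a localising ideal can be tested over the residue fields $k(\mathfrak p)$ of $R$ (§8 there).
2. The map $\operatorname{Spec}H^*(G,k(\mathfrak p))\to\operatorname{Spec}(H^*(G,R)\otimes_Rk(\mathfrak p))$ is a homeomorphism (§6). This extends work of Benson–Habegger [BH] and Lau [L]. Its proof uses a bound on the torsion in cohomology, two Bockstein arguments for lifting powers of classes, universal homeomorphisms, and induction on Krull dimension.
3. Supports over $R$ and over the residue fields are compared, which gives stratification and the Balmer spectrum (§9).
4. The bootstrap theorem of [BCHS] then gives costratification (§10).

Gómez [G] streamlined step 1 and obtained another proof of stratification, formulated over the Balmer spectrum. His criterion assumes that the fibre functors are injective on Balmer spectra. Barthel, Heard, Sanders and Zou [BHSZ] give a general descent theory over the homological spectrum. With either criterion, that spectrum must still be identified with $\operatorname{Spec}H^*(G,R)$ to obtain Theorem 1.

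### What is new

We do not compute any spectrum or prove any map of spectra injective. In place of step 2 we need only that the map has finite discrete fibres, which is immediate from finite generation.

Two new results make this sufficient. Lemma 2 says that, given finite generation, symmetry of Hom-vanishing implies minimality. Theorem 3 shows that the symmetry descends, by the projection formulas. Costratification then has a short direct proof, with no bootstrap theorem.

Several ingredients have antecedents.

* Symmetry of Ext-vanishing goes back to Avramov–Buchweitz [AB] and is a known *consequence* of stratification [BIK2].
* The object $E$ in Lemma 2 comes from Benson–Krause [BK1]. Our use of its indecomposability is in the spirit of the connectedness theorems of Carlson [C] and Sanders [S].
* The last step of Theorem 3 adapts the descent arguments of [BIK3, BCHS].
* The Koszul argument in §5 follows an observation in [BBIKP, §8]. We prove it in full.

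## 2. Notation and standard facts

Let $\mathcal T$ be a rigidly-compactly generated tensor triangulated category, with unit $\mathbf 1$ and internal Hom $[-,-]$. Put $H^*X=\operatorname{Hom}^*(\mathbf 1,X)$, and assume that the graded-commutative ring $S=H^*\mathbf 1$ is noetherian. All elements, ideals and modules are homogeneous.

Write $\langle X\rangle$ for the localising tensor ideal generated by $X$. A *colocalising ideal* is a triangulated subcategory closed under products and under all functors $[X,-]$. We use the following observation constantly. For a fixed object $Y$ and colocalising ideal $\mathcal C$, each of the conditions

$$X\otimes Y=0,\qquad [X,Y]=0,\qquad [X,Y]\in\mathcal C$$

defines a localising ideal of objects $X$.

A *Koszul object* $K(\mathfrak a)$ on an ideal $\mathfrak a=(s_1,\dots,s_n)$ is the tensor product of the cones of the maps $s_i\colon\mathbf 1\to\Sigma^{|s_i|}\mathbf 1$. It is rigid and self-dual up to a shift, so

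$$[K(\mathfrak a),Y]\ \text{ is a shift of }\ K(\mathfrak a)\otimes Y.\tag{1}$$

Let $\mathfrak q\in\operatorname{Spec}S$. An $S$-module is *$\mathfrak q$-local* if the elements outside $\mathfrak q$ act invertibly on it. It is *$\mathfrak q$-torsion* if each of its elements is killed by a power of $\mathfrak q$. An object $X$ has either property if $\operatorname{Hom}^*(c,X)$ does for every compact $c$.

The following facts are from [BIK1, §§4, 5, 8] and [BIK2, §§2, 7].

**(F1)** There is a map $\mathbf 1\to\mathbf 1_{\mathfrak q}$ such that $X_{\mathfrak q}=\mathbf 1_{\mathfrak q}\otimes X$ satisfies $\operatorname{Hom}^*(c,X_{\mathfrak q})=\operatorname{Hom}^*(c,X)_{\mathfrak q}$ for compact $c$. If $Y$ is $\mathfrak q$-local, then $\mathbf 1_{\mathfrak q}\otimes Y\cong Y\cong[\mathbf 1_{\mathfrak q},Y]$.

**(F2)** The objects that are both $\mathfrak q$-local and $\mathfrak q$-torsion form a localising ideal $\Gamma_{\mathfrak q}\mathcal T$. It contains an object $e_{\mathfrak q}$ with $e_{\mathfrak q}\otimes X\cong X$ for all $X\in\Gamma_{\mathfrak q}\mathcal T$. One sets $\operatorname{supp}X=\{\mathfrak q: e_{\mathfrak q}\otimes X\neq0\}$.

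**(F3)** $\operatorname{supp}(K(\mathfrak a)\otimes X)=V(\mathfrak a)\cap\operatorname{supp}X$, where $V(\mathfrak a)$ is the set of primes containing $\mathfrak a$.

**(F4)** If $\mathfrak a\subseteq\mathfrak q$ and $X\in\Gamma_{\mathfrak q}\mathcal T$, then $X\in\langle K(\mathfrak a)\otimes X\rangle$.

**(F5)** The objects $e_{\mathfrak q}\otimes X$, for $\mathfrak q\in\operatorname{Spec}S$, generate the localising ideal $\langle X\rangle$. In particular, the ideals $\Gamma_{\mathfrak q}\mathcal T$ together generate $\mathcal T$ as a localising subcategory.

The essential image of $[e_{\mathfrak q},-]$ is a colocalising ideal $\Lambda^{\mathfrak q}\mathcal T$ [BIK3]. Its objects satisfy $[e_{\mathfrak q},Y]\cong Y$.

Call a localising or colocalising ideal *minimal* if it is nonzero and is generated by each of its nonzero objects. The category $\mathcal T$ is *stratified* by $S$ if every $\Gamma_{\mathfrak q}\mathcal T$ is zero or minimal. It is *costratified* if the same holds for every $\Lambda^{\mathfrak q}\mathcal T$. Its *support* is the set of $\mathfrak q$ with $e_{\mathfrak q}\ne0$. By (F5), stratification is equivalent to the condition

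$$\operatorname{supp}X\subseteq\operatorname{supp}Y\iff X\in\langle Y\rangle .$$

Finally, let $f^*\colon\mathcal T\to\mathcal U$ be a coproduct-preserving exact symmetric monoidal functor between two such categories. There are adjunctions $f^*\dashv f_*\dashv f^!$ and natural isomorphisms [BDS, Proposition 2.15]

$$
\begin{aligned}
f_*(f^*X\otimes M)&\cong X\otimes f_*M, &\qquad f_*[f^*X,M]&\cong[X,f_*M],\\
f_*[M,f^!Y]&\cong[f_*M,Y], & f^![X,Y]&\cong[f^*X,f^!Y].
\end{aligned}\tag{2}
$$

With $A=f_*\mathbf 1$, these give $f_*f^*Y\cong A\otimes Y$ and $f_*f^!Y\cong[A,Y]$.

## 3. Symmetry implies minimality

**Lemma 2.** *Suppose that $H^*c$ is a finitely generated $S$-module for every compact $c\in\mathcal T$. Let $\mathfrak q\in\operatorname{Spec}S$, and suppose that*

$$[X,Y]=0\ \Longrightarrow\ [Y,X]=0\qquad\text{for all }X,Y\in\Gamma_{\mathfrak q}\mathcal T.$$

*Then $\Gamma_{\mathfrak q}\mathcal T$ is minimal.*

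*Proof.* Let $I$ be the graded injective hull of $S/\mathfrak q$. It is indecomposable, $\mathfrak q$-local and $\mathfrak q$-torsion, and its shifts cogenerate the $\mathfrak q$-local modules. Brown representability gives an object $E$ with a natural isomorphism

$$\operatorname{Hom}^*(X,E)\cong\operatorname{Hom}^*_S(H^*X,I).$$

In particular $H^*E\cong I$, so $E\neq0$. The object $E$ has three properties.

* *It lies in $\Gamma_{\mathfrak q}\mathcal T$.* For compact $c$, the module $\operatorname{Hom}_S^*(H^*c,I)$ is $\mathfrak q$-local. It is $\mathfrak q$-torsion because $H^*c$ is finitely generated.
* *It is indecomposable.* If $E=E_1\oplus E_2$, then $H^*E_i=0$ for some $i$. Then $\operatorname{Hom}(E_i,E)=0$, so $E_i=0$.
* *We have $[Y,E]\ne0$ for every nonzero $Y\in\Gamma_{\mathfrak q}\mathcal T$.* Choose a compact $c$ with $H^*(c\otimes Y)\neq0$. Then $\operatorname{Hom}^*(c,[Y,E])\cong\operatorname{Hom}^*_S(H^*(c\otimes Y),I)\ne0$.

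Fix a nonzero $X\in\Gamma_{\mathfrak q}\mathcal T$. As a localising subcategory, $\langle X\rangle$ is generated by the objects $c\otimes X$ with $c$ compact, and these form a set up to isomorphism. Bousfield localisation [K2, §7.2] therefore places each $Y\in\Gamma_{\mathfrak q}\mathcal T$ in a triangle

$$Y'\to Y\to Y''\to\Sigma Y'\qquad\text{with } Y'\in\langle X\rangle\text{ and }[X,Y'']=0 .$$

All its terms lie in $\Gamma_{\mathfrak q}\mathcal T$. We have $[Y',Y'']=0$, so $[Y'',Y']=0$ by symmetry. Hence the triangle splits.

Take first $Y=E$. Since $[X,E]\neq0$ and $[X,E'']=0$, the summand $E'$ is nonzero. As $E$ is indecomposable, $E\cong E'\in\langle X\rangle$.

For arbitrary $Y$, it now follows from $[X,Y'']=0$ that $[E,Y'']=0$. By symmetry $[Y'',E]=0$, so $Y''=0$. Thus $Y\in\langle X\rangle$. ∎

## 4. Descent

Let $f^*\colon\mathcal T\to\mathcal U$ and $A=f_*\mathbf 1$ be as in §2. Let $\varphi\colon S\to S'$ be the induced map between the noetherian graded endomorphism rings of the units.

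**Theorem 3.** *Let $\mathfrak q\in\operatorname{Spec}S$, and assume:*

* **(a)** *$H^*c$ is finitely generated over $S$ for every compact $c\in\mathcal T$;*
* **(b)** *the fibre $\Phi=\{\mathfrak r\in\operatorname{Spec}S':\varphi^{-1}\mathfrak r=\mathfrak q\}$ is finite, with no strict inclusions among its members;*
* **(c)** *for some Koszul object $K=K(\mathfrak a)$ with $\mathfrak a\subseteq\mathfrak q$, the object $K_{\mathfrak q}$ lies in the thick subcategory $\operatorname{Thick}(A_{\mathfrak q})$.*

*If $\mathcal U$ is stratified by $S'$, then $\Gamma_{\mathfrak q}\mathcal T$ is minimal. If $\mathcal U$ is also costratified by $S'$, then $\Lambda^{\mathfrak q}\mathcal T$ is minimal.*

*Proof.* For $\mathfrak q$-local $Y$, apply $-\otimes Y$ and $[-,Y]$ to (c). By (F1) this gives

$$K\otimes Y\in\operatorname{Thick}(A\otimes Y),\qquad [K,Y]\in\operatorname{Thick}([A,Y]).\tag{3}$$

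**Step 1.** *For each $X\in\Gamma_{\mathfrak q}\mathcal T$ there is a Koszul object $C\in\mathcal U$ with*

$$\langle f^*X\rangle=\langle C\otimes f^*\mathbf 1_{\mathfrak q}\rangle\subseteq\langle C\rangle.\tag{4}$$

For $s\notin\mathfrak q$ we have $K(s)\otimes\mathbf 1_{\mathfrak q}=0$. Applying $f^*$ and (F3), we see that every $\mathfrak r\in\operatorname{supp}f^*\mathbf 1_{\mathfrak q}$ satisfies $\varphi^{-1}\mathfrak r\subseteq\mathfrak q$. By (F1) and (F4), $f^*X\in\langle f^*K(\mathfrak q)\otimes f^*\mathbf 1_{\mathfrak q}\rangle$. Hence

$$\operatorname{supp}f^*X\subseteq V(\varphi(\mathfrak q)S')\cap\operatorname{supp}f^*\mathbf 1_{\mathfrak q}\subseteq\Phi .$$

Let $\mathfrak b$ be the intersection of the finitely many primes in $\operatorname{supp}f^*X$, and put $C=K(\mathfrak b)$. A prime $\mathfrak r'\in V(\mathfrak b)\cap\operatorname{supp}f^*\mathbf 1_{\mathfrak q}$ contains some $\mathfrak r\in\operatorname{supp}f^*X$. Then $\mathfrak q\subseteq\varphi^{-1}\mathfrak r'\subseteq\mathfrak q$, so $\mathfrak r'=\mathfrak r$ by (b). By (F3), the objects $C\otimes f^*\mathbf 1_{\mathfrak q}$ and $f^*X$ therefore have the same support. Since $\mathcal U$ is stratified, (4) follows.

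**Step 2.** *For $X,Y\in\Gamma_{\mathfrak q}\mathcal T$, we have $[X,Y]=0$ if and only if $X\otimes Y=0$.*

Choose $C$ for $X$ as in Step 1. By (F1) and (2), we have $[f^*\mathbf 1_{\mathfrak q},f^!Y]\cong f^!Y$ and $f^*\mathbf 1_{\mathfrak q}\otimes f^*Y\cong f^*Y$. Thus the factor $f^*\mathbf 1_{\mathfrak q}$ in (4) is absorbed in the second line of each chain below.

In one direction,

$$
\begin{aligned}
[X,Y]=0&\ \Longrightarrow\ [f^*X,f^!Y]=0&&\text{applying }f^!\text{ and (2)}\\
&\ \Longrightarrow\ [C,f^!Y]=0&&\text{by (4)}\\
&\ \Longrightarrow\ f^*X\otimes f^!Y=0&&\text{by (1) and (4)}\\
&\ \Longrightarrow\ X\otimes[A,Y]=0&&\text{applying }f_*\text{ and (2)}\\
&\ \Longrightarrow\ K\otimes X\otimes Y=0&&\text{by (3) and (1)}\\
&\ \Longrightarrow\ X\otimes Y=0&&\text{by (F4).}
\end{aligned}
$$

In the other,

$$
\begin{aligned}
X\otimes Y=0&\ \Longrightarrow\ f^*X\otimes f^*Y=0&&\text{applying }f^*\\
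&\ \Longrightarrow\ C\otimes f^*Y=0&&\text{by (4)}\\
&\ \Longrightarrow\ [f^*X,f^*Y]=0&&\text{by (1) and (4)}\\
&\ \Longrightarrow\ [X,A\otimes Y]=0&&\text{applying }f_*\text{ and (2)}\\
&\ \Longrightarrow\ [K\otimes X,Y]=0&&\text{by (3) and (1)}\\
&\ \Longrightarrow\ [X,Y]=0&&\text{by (F4).}
\end{aligned}
$$

The condition $X\otimes Y=0$ is symmetric in $X$ and $Y$. So $\Gamma_{\mathfrak q}\mathcal T$ is minimal, by (a) and Lemma 2.

**Step 3.** *If $\mathcal U$ is also costratified, then $\Lambda^{\mathfrak q}\mathcal T$ is minimal.*

We now know that $e_{\mathfrak q}\ne0$. So $\Lambda^{\mathfrak q}\mathcal T$ contains the nonzero object $[e_{\mathfrak q},e_{\mathfrak q}]$. Also $e_{\mathfrak q}\otimes f_*\mathbf 1\neq0$, by (3) and (F4).

The exact functor $e_{\mathfrak q}\otimes f_*(-)$ preserves coproducts. By (F5), it is therefore nonzero on some $M_0\in\Gamma_{\mathfrak r}\mathcal U$, for some prime $\mathfrak r$. Put $M=f^*e_{\mathfrak q}\otimes M_0\in\Gamma_{\mathfrak r}\mathcal U$. Then $f_*M\cong e_{\mathfrak q}\otimes f_*M_0$ is a nonzero object of $\Gamma_{\mathfrak q}\mathcal T$, so

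$$e_{\mathfrak q}\in\langle f_*M\rangle.\tag{5}$$

Let $Y\in\Lambda^{\mathfrak q}\mathcal T$ be nonzero, and let $\mathcal C$ be the colocalising ideal it generates. Then

$$\mathcal D=\{N\in\mathcal U: f_*[N',N]\in\mathcal C\text{ for all }N'\in\mathcal U\}$$

is a colocalising ideal of $\mathcal U$, and $f_*\mathcal D\subseteq\mathcal C$. By (2) it contains $f^!Y$. Hence it contains $[M,f^!Y]$, which lies in $\Lambda^{\mathfrak r}\mathcal U$ because $M\cong e_{\mathfrak r}\otimes M$.

This object is nonzero: its image under $f_*$ is $[f_*M,Y]$, which is nonzero by (5), since $[e_{\mathfrak q},Y]\cong Y$. As $\mathcal U$ is costratified, $\Lambda^{\mathfrak r}\mathcal U\subseteq\mathcal D$.

For every $Z\in\mathcal T$ we conclude that $[f_*M,Z]\cong f_*[M,f^!Z]$ lies in $\mathcal C$. By (5), so does $[e_{\mathfrak q},Z]$. Thus $\mathcal C=\Lambda^{\mathfrak q}\mathcal T$. ∎

## 5. Proof of Theorem 1

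Put $\mathcal T=\operatorname{Rep}(G,R)$. By construction the lattices are compact generators, and they are rigid, with duals $\operatorname{Hom}_R(-,R)$.

The functor $\operatorname{rep}(G,R)\to\mathbf D(RG)$ is fully faithful. Indeed, syzygies of lattices are lattices, so both sides compute morphisms using resolutions by finitely generated projective $RG$-modules. In particular $S=H^*\mathbf 1$ is the noetherian ring $H^*(G,R)$.

Fix $\mathfrak q\in\operatorname{Spec}S$. Let $\mathfrak p=\mathfrak q\cap R$, and let $k$ be the residue field of $R_{\mathfrak p}$. Base change of lattices extends to a coproduct-preserving tensor functor

$$f^*\colon\mathcal T\longrightarrow\mathcal U=\operatorname{Rep}(G_k,k),$$

and here $S'=H^*(G_k,k)$. It suffices to check the hypotheses of Theorem 3. We use that $\operatorname{Ext}^*_{RG}(L,-)$ commutes with $-\otimes_RR_{\mathfrak p}$ on bounded complexes when $L$ is a lattice. This is clear from the resolutions just mentioned.

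**Hypothesis (a).** This holds for lattices by finite generation. It therefore holds for the thick subcategory they generate, which contains all compact objects.

**Hypothesis (b).** There are isomorphisms of $S$-modules

$$S'\cong H^*(G,k)\cong H^*(G,R/\mathfrak p)\otimes_RR_{\mathfrak p}.$$

By finite generation, $S'_{\mathfrak q}/\mathfrak qS'_{\mathfrak q}$ is a finite algebra over the graded field $S_{\mathfrak q}/\mathfrak qS_{\mathfrak q}$. So it has finitely many homogeneous primes, all maximal. These correspond to the members of $\Phi$.

**Hypothesis (c).** Extend $\operatorname{rep}(G,R)\to\mathbf D(RG)$ to a colimit-preserving functor $Q\colon\mathcal T\to\mathbf D(RG)$, and let $J$ be its right adjoint. Full faithfulness gives $c\cong JQc$ for $c\in\operatorname{rep}(G,R)$. Define $Q_k$ and $J_k$ for $\mathcal U$ in the same way.

The functors $Q_kf^*$ and $k\otimes^{\mathbf L}_RQ(-)$ preserve colimits and agree on $\operatorname{rep}(G,R)$, so they agree. Hence so do their right adjoints. Evaluating these at the trivial module $k$ gives

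$$A=f_*\mathbf 1\cong f_*J_k(k)\cong J(k).$$

Let $K$ be the Koszul complex on generators of $\mathfrak p$, with trivial $G$-action. In $\mathcal T$ it is a Koszul object on $\mathfrak pS\subseteq\mathfrak q$. The complex $K\otimes_RR_{\mathfrak p}$ has cohomology of finite length over $R_{\mathfrak p}$, with trivial action. So it lies in $\operatorname{Thick}(k)\subseteq\mathbf D(RG)$, and therefore

$$J(K\otimes_RR_{\mathfrak p})\in\operatorname{Thick}(A).$$

For each lattice $L$, the map $K\cong J(K)\to J(K\otimes_RR_{\mathfrak p})$ induces on $\operatorname{Hom}^*(L,-)$ the localisation map

$$\operatorname{Ext}^*_{RG}(L,K)\to\operatorname{Ext}^*_{RG}(L,K)\otimes_RR_{\mathfrak p}.$$

This becomes bijective after localising at $\mathfrak q$, since $R\smallsetminus\mathfrak p\subseteq S\smallsetminus\mathfrak q$. By (F1), $K_{\mathfrak q}\cong J(K\otimes_RR_{\mathfrak p})_{\mathfrak q}\in\operatorname{Thick}(A_{\mathfrak q})$.

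**The category $\mathcal U$ is stratified and costratified.** This is the field case. We quoted it for the stable category, so we include the routine treatment of the one extra prime, $\mathfrak m=H^{>0}(G_k,k)$.

Recall that $\mathcal U$ is the homotopy category of complexes of injective $kG_k$-modules, with tensor product $\otimes_k$. Its acyclic complexes form the stable module category [K1, BK2].

Let $P=kG_k$, a self-dual object of $\Gamma_{\mathfrak m}\mathcal U$. For $N\in\mathcal U$, the tensor identity shows that $[P,N]\cong P\otimes N$ is $P$ tensored with the graded vector space of cohomology of the complex $N$. So this object vanishes exactly when $N$ is acyclic. It is a sum of shifts of $P$, and also a summand of a product of shifts of $P$.

For $\mathfrak r\neq\mathfrak m$ we have $P\otimes e_{\mathfrak r}=0$. Thus $\Gamma_{\mathfrak r}\mathcal U$ and $\Lambda^{\mathfrak r}\mathcal U$ consist of acyclic complexes, and they are the corresponding ideals of the stable category. The field case applies to them. In characteristic zero there is no such $\mathfrak r$, since $kG_k$ is semisimple.

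Now consider $\mathfrak m$. For each simple module $L$, the module $\operatorname{Ext}^*(K(\mathfrak m),L)$ is finitely generated and $\mathfrak m$-torsion, hence finite dimensional. So $K(\mathfrak m)$ is a perfect complex, and $e_{\mathfrak m}\in\langle P\rangle$ by (F4). Consequently, if $N$ is a nonzero object of $\Gamma_{\mathfrak m}\mathcal U$ or of $\Lambda^{\mathfrak m}\mathcal U$, then $P\otimes N\cong[P,N]$ is nonzero and has a shift of $P$ as a summand.

* In the first case, $\langle N\rangle$ contains $P$, and hence $e_{\mathfrak m}$.
* In the second case, the colocalising ideal generated by $N$ contains $P$, hence every $[P,Z]$, and hence every $[e_{\mathfrak m},Z]$.

So both ideals at $\mathfrak m$ are minimal.

All hypotheses of Theorem 3 hold. Hence $\Gamma_{\mathfrak q}\mathcal T$ and $\Lambda^{\mathfrak q}\mathcal T$ are minimal, and in particular nonzero, for every $\mathfrak q\in\operatorname{Spec}H^*(G,R)$. This proves Theorem 1. ∎

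## References

[AB] L. Avramov, R.-O. Buchweitz, *Support varieties and cohomology over complete intersections*, Invent. Math. 142 (2000).

[BBIKP] T. Barthel, D. Benson, S. B. Iyengar, H. Krause, J. Pevtsova, *Lattices over finite group schemes and stratification*, Compos. Math. 161 (2025), 2911–2946; arXiv:2307.16271.

[BCHS] T. Barthel, N. Castellana, D. Heard, B. Sanders, *Cosupport in tensor triangular geometry*, arXiv:2303.13480.

[BDS] P. Balmer, I. Dell'Ambrogio, B. Sanders, *Grothendieck–Neeman duality and the Wirthmüller isomorphism*, Compos. Math. 152 (2016).

[BH] D. Benson, N. Habegger, *Varieties for modules and a problem of Steenrod*, J. Pure Appl. Algebra 44 (1987).

[BHSZ] T. Barthel, D. Heard, B. Sanders, C. Zou, *Homological stratification and descent*, J. Inst. Math. Jussieu 25 (2026), 1081–1125.

[BIK1] D. Benson, S. B. Iyengar, H. Krause, *Local cohomology and support for triangulated categories*, Ann. Sci. Éc. Norm. Supér. 41 (2008).

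[BIK2] D. Benson, S. B. Iyengar, H. Krause, *Stratifying triangulated categories*, J. Topol. 4 (2011).

[BIK3] D. Benson, S. B. Iyengar, H. Krause, *Colocalizing subcategories and cosupport*, J. Reine Angew. Math. 673 (2012).

[BIKP1] D. Benson, S. B. Iyengar, H. Krause, J. Pevtsova, *Stratification for module categories of finite group schemes*, J. Amer. Math. Soc. 31 (2018); arXiv:1510.06773.

[BIKP2] D. Benson, S. B. Iyengar, H. Krause, J. Pevtsova, *Colocalising subcategories of modules over finite group schemes*, Ann. K-Theory 2 (2017); arXiv:1604.00524.

[BK1] D. Benson, H. Krause, *Pure injectives and the spectrum of the cohomology ring of a finite group*, J. Reine Angew. Math. 542 (2002).

[BK2] D. Benson, H. Krause, *Complexes of injective $kG$-modules*, Algebra Number Theory 2 (2008).

[C] J. F. Carlson, *The variety of an indecomposable module is connected*, Invent. Math. 77 (1984).

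[G] J. O. Gómez, *Fiberwise building and stratification in tensor triangular geometry*, arXiv:2501.12711.

[K1] H. Krause, *The stable derived category of a noetherian scheme*, Compos. Math. 141 (2005).

[K2] H. Krause, *Localization theory for triangulated categories*, in *Triangulated Categories*, London Math. Soc. Lecture Note Ser. 375 (2010).

[L] E. Lau, *The Balmer spectrum of certain Deligne–Mumford stacks*, Compos. Math. 159 (2023); arXiv:2101.01446.

[S] B. Sanders, *The tensor triangular geometry of fully faithful functors*, arXiv:2508.02105.

[vdK] W. van der Kallen, *A Friedlander–Suslin theorem over a noetherian base ring*, Transform. Groups; arXiv:2212.14600.
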